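\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ha}{\mathcal{H}}

\begin{document}

\title[The optimal norm dependence for Sobolev extension domains]
{The optimal norm dependence in a necessary condition for Sobolev extension domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Garc\'ia-Bravo, Rajala and Takanen proved that subsets of an $L^{1,p}$-extension domain $\Omega\subset\R^n$, $1<p<2$, can be extended with control on their perimeter weighted by $\dist(\cdot,\partial\Omega)^{1-p}$. Their constant is of order $\|E\|^{n+p+\varepsilon}$, where $E$ is the extension operator. We show that the optimal order is $\|E\|^p$ for $n=2$ and $\|E\|^{n-(n-1)/p}$ for $n\ge3$. We also find the optimal exponents in both directions of the curve characterization of bounded simply connected planar extension domains.
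\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Omega\subsetneq\R^n$, $n\ge 2$, be a domain, and let $L^{1,p}(\Omega)$ consist of the locally integrable functions with gradient in $L^p(\Omega)$. We call $\Omega$ an $L^{1,p}$-extension domain if there is a map $E\colon L^{1,p}(\Omega)\to L^{1,p}(\R^n)$ with
\[
Eu|_\Omega=u\qquad\text{and}\qquad \|\nabla Eu\|_{L^p(\R^n)}\le C\|\nabla u\|_{L^p(\Omega)}
\]
for all $u$. The least such $C$ is denoted by $\|E\|$. Uniform domains are extension domains by a theorem of Jones \cite{Jones}. In the other direction, extendability restricts the geometry of a domain, for example through the measure density condition \cite{HKT}. In this paper we determine how two such restrictions depend on $\|E\|$.

The first one is planar. For $1<p<2$, Koskela, Rajala and Zhang \cite{KRZ} characterized the bounded simply connected extension domains $\Omega\subset\R^2$ by the existence of a constant $K$ such that any $z_1,z_2\in\R^2\setminus\Omega$ are joined by a curve $\gamma\subset\R^2\setminus\Omega$ with
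\begin{equation}\label{eq:curve}
\int_\gamma\dist(z,\partial\Omega)^{1-p}\,ds(z)\le K|z_1-z_2|^{2-p}.
\end{equation}
For $p>2$ a characterization by curves inside the domain is due to Shvartsman \cite{Shv}.

In higher dimensions curves are replaced by boundaries of sets. By an \emph{extension} of a measurable set $A\subset\Omega$ we mean a measurable set $\widetilde A\subset\R^n$ with $\widetilde A\cap\Omega=A$. Burago and Maz'ya \cite{BM} characterized $BV$-extension domains by the existence of extensions with controlled perimeter, and Garc\'ia-Bravo and Rajala \cite{GBR} found the corresponding characterization of bounded $W^{1,1}$-extension domains. For $p>1$ the relevant quantity is the weighted perimeter
\[
P_p(A,U)=\int_{U\cap\partial^MA}\dist(z,\partial\Omega)^{1-p}\,d\Ha^{n-1}(z),
\]
where $\partial^MA$ is the measure theoretic boundary. Garc\'ia-Bravo, Rajala and Takanen \cite[Theorem 1.1]{GRT} proved that in an $L^{1,p}$-extension domain with $1<p<2$, every measurable set has, for each $\varepsilon>0$, an extension with
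\[
P_p(\widetilde A,\R^n)\le C(n,p,\varepsilon)\|E\|^{n+p+\varepsilon}P_p(A,\Omega).
\]
Our main theorem is the optimal form of this inequality. Set
\[
\alpha=\alpha(n,p)=\begin{cases}p,&\text{if }n=2,\\[2pt] n-\dfrac{n-1}{p},&\text{if }n\ge3.\end{cases}
\]

\begin{theorem}\label{thm:main}
Let $1<p<2$ and let $\Omega\subset\R^n$ be an $L^{1,p}$-extension domain with extension operator $E$. Then every measurable set $A\subset\Omega$ has an extension $\widetilde A$ such that
\begin{equation}\label{eq:main}
P_p(\widetilde A,\R^n)\le C(n,p)\|E\|^{\alpha}P_p(A,\Omega).
\end{equation}
\end{theorem}

The domain need not be bounded and $E$ need not be linear. Nothing is lost by assuming $p<2$: for $p\ge2$ the inequality holds with constant one in every domain, see Remark \ref{rem:large}. The next theorem shows that $\|E\|^\alpha$ cannot be replaced by an increasing function of slower growth, for any $n$ and any $p\in(1,2)$.

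\begin{theorem}\label{thm:example}
Let $n\ge2$ and $1<p<2$. For every sufficiently large $\Lambda$ there are a bounded domain $\Omega\subset\R^n$ with a linear $L^{1,p}$-extension operator of norm at most $\Lambda$, and a set $A\subset\Omega$ with $0<P_p(A,\Omega)<\infty$, such that every extension $\widetilde A$ of $A$ satisfies
\[
P_p(\widetilde A,\R^n)\ge c(n,p)\Lambda^\alpha P_p(A,\Omega).
\]
\end{theorem}

Since the weighted perimeter scales like a $p$-energy, one might expect the exponent $p$ in all dimensions. However, $\alpha>p$ for $n\ge3$. In these dimensions a thin tree can be very dense in a cube and still have bounded $p$-capacity. A Sobolev function can ignore such a tree, but a surface crossing the cube has to stay close to it.

The proof of Theorem \ref{thm:main} takes $\widetilde A$ to be a level set, as was done for $p=1$ in \cite{BM,GBR}. The weighted perimeter of this set is controlled by a Hardy inequality in $\R^n\setminus\Omega$, and the main work is to prove that inequality with the right power of $\|E\|$.

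The same Hardy inequality applies to the curve condition. For bounded simply connected domains and $z_1,z_2\in\partial\Omega$, it was shown in \cite[Theorem 1.3]{GRT} that \eqref{eq:curve} holds with
\[
K=C(p,\varepsilon)\|E\|^{\frac{4+4p-p^2}{2-p}+\varepsilon}.
\]
The authors did not expect this to be sharp, and they also raised the problem of bounding $\|E\|$ in terms of $K$. We obtain the best exponent in both directions.

\begin{theorem}\label{thm:curve}
Let $1<p<2$ and let $\Omega\subset\R^2$ be a domain.
\begin{enumerate}
\item If $\Omega$ has an $L^{1,p}$-extension operator $E$, then any two points $z_1,z_2$ in the same component of $\R^2\setminus\Omega$ are joined by a curve $\gamma\subset\R^2\setminus\Omega$ satisfying \eqref{eq:curve} with $K=C(p)\|E\|^p$.
\item If $\Omega$ is bounded and any $z_1,z_2\in\partial\Omega$ are joined by a curve $\gamma\subset\R^2\setminus\Omega$ satisfying \eqref{eq:curve}, then $\Omega$ has a linear $L^{1,p}$-extension operator with $\|E\|\le C(p)K^{1/(2-p)}$.
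\end{enumerate}
Neither of the exponents $p$ and $1/(2-p)$ can be lowered, even for Jordan domains.
\end{theorem}

The proof of Theorem \ref{thm:curve} does not use the characterization in \cite{KRZ}. We make no attempt to optimize the dependence of the constants on $n$ and $p$.

\section{Preliminaries}

The letters $C$ and $c$ denote positive constants which depend only on $n$ and $p$, unless stated otherwise, and whose values may vary. We write
\[
\delta(x)=\dist(x,\partial\Omega)\qquad\text{and}\qquad\kappa=\max\{n-1-p,0\}.
\]
Negative powers of $\delta$ are infinite on $\partial\Omega$, and $0\cdot\infty=0$. For $1<p<2$ we have $\kappa=0$ exactly when $n=2$, and in all dimensions
\begin{equation}\label{eq:alpha}
\alpha=p+\kappa\,\frac{p-1}{p}.
\end{equation}
The open $r$-neighbourhood of a set $F$ is $B(F,r)$, the Lebesgue measure of $F$ is $|F|$, and $u_F=\fint_Fu$ is the mean value of $u$. We use $\ell(Q)$ for the side length of a cube and $\ell(\gamma)$ for the length of a curve. Curves are rectifiable and parametrized by arc length. Note that always $\|E\|\ge1$.

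Let $1<p<n$ and $p^*=np/(n-p)$. For each $v\in L^{1,p}(\R^n)$ there is a unique constant $v_\infty$ with $v-v_\infty\in L^{p^*}(\R^n)$, and the classical Hardy inequality reads
\begin{equation}\label{eq:hardy}
\int_{\R^n}\frac{|v(y)-v_\infty|^p}{|y-x|^p}\,dy\le C\int_{\R^n}|\nabla v|^p,\qquad x\in\R^n.
\end{equation}
For this and other standard facts on Sobolev functions we refer to \cite{Mazya}.

\subsection{Sets of finite perimeter}

The set $\partial^MA$ consists of the points where both $A$ and its complement have positive upper density. For an open set $U$, we have $\chi_A\in BV_{\rm loc}(U)$ if and only if the restriction of $\Ha^{n-1}$ to $\partial^MA$ is locally finite in $U$. In that case this restriction equals $|D\chi_A|$ in $U$, see \cite{AFP,EG}. The coarea formula therefore gives
\[
\int_\R P_p(\{f>t\},\R^n)\,dt=\int_{\R^n}\delta^{1-p}\,d|Df|,\qquad f\in BV_{\rm loc}(\R^n).
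\]
If $f=\chi_A$ in $\Omega$, then $\{f>t\}$ is an extension of $A$ for every $t\in(0,1)$. Hence some extension satisfies
\begin{equation}\label{eq:coarea}
P_p(\widetilde A,\R^n)\le\int_{\R^n}\delta^{1-p}\,d|Df|.
\end{equation}

For $\varepsilon>0$ we fix a smooth function $\eta_\varepsilon\colon\R^n\to[0,1]$ that equals one on $\Omega\cap\{\delta\ge2\varepsilon\}$, vanishes outside $\Omega\cap\{\delta>\varepsilon\}$, and satisfies $|\nabla\eta_\varepsilon|\le C/\varepsilon$.

\begin{lemma}\label{lem:zero}
Let $g\in BV_{\rm loc}(\Omega)$ satisfy $|Dg|(\Omega\cap B)+\int_{\Omega\cap B}|g|/\delta<\infty$ for every ball $B\subset\R^n$. Then the zero extension of $g$ is in $BV_{\rm loc}(\R^n)$, and its derivative is the zero extension of $Dg$.
\end{lemma}

\begin{proof}
We have $D(\eta_\varepsilon g)=\eta_\varepsilon Dg+g\nabla\eta_\varepsilon$ in $\R^n$. The last term is bounded by $C|g|\delta^{-1}\chi_{\Omega\cap\{\delta<2\varepsilon\}}$, so it tends to zero in $L^1_{\rm loc}(\R^n)$ as $\varepsilon\to0$.
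\end{proof}

\subsection{Whitney covers}\label{sec:whitney}

We fix balls $B_i=B(x_i,r_i)$, with $x_i\in\Omega$ and $r_i=\delta(x_i)/20$, which cover $\Omega$ and for which the balls $10B_i$ have bounded overlap. We also fix nonnegative functions $\psi_i\in C_c^\infty(2B_i)$ with $\sum_i\psi_i=\chi_\Omega$ and $|\nabla\psi_i|\le C/r_i$. We call $i$ and $j$ \emph{neighbours} if $2B_i\cap2B_j\ne\emptyset$. In this case $r_j\le\frac{11}9r_i$ and $B_j\subset10B_i$. Each index has at most $C$ neighbours.

\subsection{Starlike domains}

We call a domain $U$ \emph{starlike at scale $r$} if $\diam U\le Cr$ and $U$ is a union of convex open sets which contain a common ball of radius $cr$. Then $U$ is star-shaped with respect to this ball, so it is the image of a ball of radius $r$ under a $C$-bi-Lipschitz radial map of $\R^n$, see \cite[Section 1.1.8]{Mazya}. Consequently, the Poincar\'e and Sobolev--Poincar\'e inequalities hold in $U$ as they do in a ball of radius $r$. Moreover, there is a linear extension operator $E_U\colon W^{1,p}(U)\to W^{1,p}(\R^n)$ with
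\begin{equation}\label{eq:star}
\int_{\R^n}\left(|\nabla E_Uu|^p+r^{-p}|E_Uu|^p\right)\le C\int_U\left(|\nabla u|^p+r^{-p}|u|^p\right).
\end{equation}

\section{Proof of the sharp necessary condition}\label{sec:main}

In this section $1<p<2$, the domain $\Omega$ has an $L^{1,p}$-extension operator $E$, and $\Lambda=\|E\|$. We derive Theorem \ref{thm:main} from two lemmas, whose proofs are given afterwards.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $P=P_p(A,\Omega)$ is finite. The first lemma replaces $\chi_A$ by a Sobolev function. Its gradient bound is essentially \cite[Lemma 3.2]{GRT}.

\begin{lemma}\label{lem:smooth}
There is a smooth function $u\colon\Omega\to[0,1]$ with
\[
\int_\Omega\left(|\nabla u|^p+|u-\chi_A|\,\delta^{-p}\right)\le CP.
\]
\end{lemma}

The second lemma is a Hardy inequality of weak type. With an unspecified constant, inequalities of this kind are known outside uniformly fat sets \cite{Lewis,Haj}. The point here is the power of $\Lambda$.

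\begin{lemma}\label{lem:hardy}
If $\varphi\in L^{1,p}(\R^n)$ vanishes in $\Omega$ and $\varphi_\infty=0$, then
\[
\int_{\{|\varphi|\ge1\}}\delta^{-p}\le C\Lambda^\kappa\int_{\R^n}|\nabla\varphi|^p.
\]
\end{lemma}

Take $u$ from Lemma \ref{lem:smooth} and let $v=Eu$, so that $\int_{\R^n}|\nabla v|^p\le C\Lambda^pP$. The function
\[
w=\dist(v,\{0,1,v_\infty\})
\]
belongs to $L^{p^*}(\R^n)$ and satisfies $|\nabla w|\le|\nabla v|$. In $\Omega$ we have $w\le|u-\chi_A|$. Since $\delta$ is bounded on every ball, Lemma \ref{lem:zero} applies to $w|_\Omega$. It follows that $\varphi=8w\chi_{\R^n\setminus\Omega}$ is in $L^{1,p}(\R^n)$, with $|\nabla\varphi|\le8|\nabla v|$ and $\varphi_\infty=0$.

Let $J=[\frac58,\frac78]$ if $v_\infty\le\frac12$, and $J=[\frac18,\frac38]$ otherwise. Then $\varphi\ge1$ on $Z=\{v\in J\}\setminus\Omega$, and Lemma \ref{lem:hardy} gives
\begin{equation}\label{eq:Z}
\int_Z\delta^{-p}\le C\Lambda^{\kappa+p}P.
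\end{equation}

Let $\tau\colon\R\to[0,1]$ be the continuous function which is zero to the left of $J$, affine on $J$, and one to the right of $J$. Define
\[
f=\tau(v)+(\chi_A-\tau(u))\chi_\Omega.
\]
Then $f=\chi_A$ in $\Omega$. We have $|\chi_A-\tau(u)|\le4|\chi_A-u|$ in $\Omega$, and $|D\chi_A|(\Omega\cap B)<\infty$ for every ball $B$. Thus Lemma \ref{lem:zero} shows that $f\in BV_{\rm loc}(\R^n)$ and that $Df$ agrees with $\nabla\tau(v)\,dx$ on $\R^n\setminus\Omega$. By H\"older's inequality, \eqref{eq:Z} and \eqref{eq:alpha},
\begin{align*}
\int_{\R^n}\delta^{1-p}\,d|Df|&\le P+4\int_Z\delta^{1-p}|\nabla v|\\
&\le P+C(\Lambda^pP)^{\frac1p}(\Lambda^{\kappa+p}P)^{\frac{p-1}p}\le C\Lambda^\alpha P.
\end{align*}
The theorem now follows from \eqref{eq:coarea}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:smooth}]
Let $a_i=(\chi_A)_{B_i}$ and $u=\sum_ia_i\psi_i$. By the Poincar\'e inequality for $BV$ functions,
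\[
\omega_i:=\fint_{10B_i}|\chi_A-a_i|\le\min\left\{1,\,Cr_i^{1-n}|D\chi_A|(10B_i)\right\}.
\]
If $i$ and $j$ are neighbours, then $|a_i-a_j|\le C\omega_i$. Hence $|u-a_i|+r_i|\nabla u|\le C\omega_i$ in $B_i$. Since $\omega_i^p\le\omega_i$, we get
\[
\int_{B_i}\left(|\nabla u|^p+|u-\chi_A|\,\delta^{-p}\right)\le Cr_i^{n-p}\omega_i\le CP_p(A,10B_i).
\]
Summing over $i$ proves the lemma.
\end{proof}

The argument in \cite{GRT} uses the measure density bound $|\Omega\cap B(x,r)|\ge c\Lambda^{-n}r^n$. We need the following stronger estimate, which gives the power $\Lambda^{1-n}$ and also says how the measure is distributed among spheres. The halving argument in its proof is adapted from \cite{HKT}.

\begin{lemma}\label{lem:slices}
Let $n\ge3$, $x\in\overline\Omega$ and $0<r\le\diam(\Omega)/6$. Write $a(t)=\Ha^{n-1}(\Omega\cap\partial B(x,t))$. Then
\[
\left|\left\{t\in(r,2r):a(t)\ge c\,(r/\Lambda)^{n-1}\right\}\right|\ge\frac r2.
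\]
\end{lemma}

\begin{proof}
Let $R=\sup_{y\in\Omega}|y-x|\in[3r,\infty]$. As $\Omega$ is open and connected, $a(t)>0$ for $0<t<R$. Put $q=\kappa/(n-1)\in(0,1)$ and $\nu(s,s')=\int_s^{s'}a(t)^q\,dt$.

We first claim that if $0<s<s'<R$ and $G\subset(s,s')$ has positive measure, then
\begin{equation}\label{eq:test}
\min\{\nu(0,s),\nu(s',R)\}\le C\Lambda^p|G|^{1-p}\sup_Ga.
\end{equation}
The function $u(y)=|G\cap(0,|y-x|)|/|G|$ satisfies $\int_\Omega|\nabla u|^p\le|G|^{1-p}\sup_Ga$. The function $f=Eu-(Eu)_\infty$ has absolute value at least $\frac12$ either on $\Omega\cap B(x,s)$ or on $\Omega\setminus B(x,s')$. For almost every $t$, the Sobolev inequality on the sphere $S_t=\partial B(x,t)$ gives
\[
\left(\int_{S_t}|f|^{p/q}\,d\Ha^{n-1}\right)^q\le C\int_{S_t}\left(|\nabla f|^p+t^{-p}|f|^p\right)d\Ha^{n-1}.
\]
Integrating in $t$ and using \eqref{eq:hardy}, we obtain \eqref{eq:test}.

Suppose now that $\nu(s,s')\le\min\{\nu(0,s),\nu(s',R)\}$. The set $G$ of those $t\in(s,s')$ for which $a(t)^q\le2\nu(s,s')/(s'-s)$ has measure at least $(s'-s)/2$. By \eqref{eq:test},
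\[
\nu(s,s')\le C\Lambda^p(s'-s)^{1-p-1/q}\,\nu(s,s')^{1/q}.
\]
Since $1/q=1+p/\kappa$ and $\kappa+1=n-p$, this can be written as
\begin{equation}\label{eq:step}
s'-s\le C\left(\Lambda^\kappa\nu(s,s')\right)^{\frac1{n-p}}.
\end{equation}

Fix $s\in(0,R)$ and let $m=\min\{\nu(0,s),\nu(s,R)\}$. If $m=\nu(0,s)$, define $s_j\searrow0$ by $\nu(0,s_j)=2^{-j}m$ for $j\ge0$. Otherwise define $s_j\nearrow R$ by $\nu(s_j,R)=2^{-j}m$. In both cases \eqref{eq:step} applies to the interval between $s_j$ and $s_{j+1}$. Summing over $j$ gives $\min\{s,R-s\}\le C(\Lambda^\kappa m)^{1/(n-p)}$. We use this with $s=r$ and with $s=2r$ to get
\[
\min\{\nu(0,r),\nu(2r,R)\}\ge c\Lambda^{-\kappa}r^{n-p}.
\]
If the set $G=\{t\in(r,2r):a(t)<\varepsilon(r/\Lambda)^{n-1}\}$ has measure larger than $r/2$, then \eqref{eq:test} bounds the same minimum from above by $C\varepsilon\Lambda^{-\kappa}r^{n-p}$. This is impossible when $\varepsilon=\varepsilon(n,p)$ is small.
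\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:hardy}]
Write $g=|\nabla\varphi|$ and fix $x_0\in\partial\Omega$. If $\delta(z)>\diam(\Omega)/2$, then $|z-x_0|\le3\delta(z)$, so the integral over such points is controlled by \eqref{eq:hardy}. It therefore suffices to prove that
\begin{equation}\label{eq:goal}
\sum_{j\in\Z:\ 2^j\le\diam\Omega}2^{-jp}|Z_j|\le C\Lambda^\kappa\int_{\R^n}g^p,\qquad\text{where }Z_j=\{|\varphi|\ge1\}\cap\{\delta\le2^j\}.
\end{equation}
Notice that \eqref{eq:goal} also forces $\{|\varphi|\ge1\}\cap\partial\Omega$ to have measure zero.

Fix such a $j$ and a Lebesgue point $z\in Z_j$ of $\varphi$. Let $x\in\partial\Omega$ be a point closest to $z$, let $r=2^j/6$, and let $a(t)=\Ha^{n-1}(\Omega\cap\partial B(x,t))$. If $n\ge3$, let $G\subset(r,2r)$ be the set in the statement of Lemma \ref{lem:slices}. If $n=2$, let $G=(r,2r)$. In both cases $a>0$ on $G$, and
\[
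\mu(F)=\fint_G\frac{\Ha^{n-1}(F\cap\Omega\cap\partial B(x,t))}{a(t)}\,dt
\]
defines a probability measure on $\Omega\cap B(z,2^{j+1})$. Put $s_k=2^{j+2-k}$ for $k\ge0$. A ball of radius $s_k$ meets $\partial B(x,t)$ only for $t$ in an interval of length $2s_k$, and each intersection has area at most $Cs_k^{n-1}$. Hence, for all $\xi\in\R^n$,
\begin{equation}\label{eq:frostman}
\mu(B(\xi,s_k))\le Cm_k,\qquad\text{where }m_k=\begin{cases}2^{-k},&\text{if }n=2,\\ 2^{-k}\min\{1,2^{-k}\Lambda\}^{n-1},&\text{if }n\ge3.\end{cases}
\end{equation}

Let $y\in\Omega\cap B(z,2^{j+1})$. Since $\varphi$ vanishes near $y$, the Poincar\'e inequality and the usual telescoping sum give
\[
1\le|\varphi(z)|\le C_0\sum_{k\ge0}\left(\fint_{B(z,s_k)}s_kg+\fint_{B(y,s_k)}s_kg\right)
\]
with $C_0=C_0(n)$. Let $\lambda_k>0$ be numbers, independent of $j$ and to be chosen below, with $\sum_k\lambda_k=1/(4C_0)$. Set
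\[
g_{j,k}=(2^{j+2-k}g-\lambda_k)_+.
\]
Replacing $s_kg$ by $g_{j,k}$ decreases the right-hand side above by at most $\frac12$. We do so and integrate in $y$ with respect to $\mu$. By Fubini's theorem and \eqref{eq:frostman},
\[
1\le C\sum_{k\ge0}\left(\fint_{B(z,s_k)}g_{j,k}+2^{kn}m_k\fint_{B(z,2^{j+3})}g_{j,k}\right).
\]
Since $2^{kn}m_k\ge1$, integration over $z\in Z_j$ yields
\[
|Z_j|\le C\sum_{k\ge0}2^{kn}m_k\int_{\R^n}g_{j,k}.
\]
As $p>1$, we have the pointwise bound
\[
\sum_{j\in\Z}2^{-jp}g_{j,k}\le2^{2-k}g\sum_{j:\ 2^{j+2-k}g>\lambda_k}2^{j(1-p)}\le C2^{-kp}\lambda_k^{1-p}g^p.
\]
Thus the left-hand side of \eqref{eq:goal} is at most $C\sum_kN_k\lambda_k^{1-p}\int g^p$, where
\[
N_k=2^{k(n-p)}m_k=\begin{cases}2^{k(1-p)},&\text{if }n=2,\\ \min\{2^{k\kappa},2^{-kp}\Lambda^{n-1}\},&\text{if }n\ge3.\end{cases}
\]
For $n\ge3$ this sequence increases geometrically until $2^k$ reaches $\Lambda$, and then decreases geometrically. So in all dimensions $S=\sum_kN_k^{1/p}\le C\Lambda^{\kappa/p}$. The choice $\lambda_k=N_k^{1/p}/(4C_0S)$ gives $\sum_kN_k\lambda_k^{1-p}=CS^p\le C\Lambda^\kappa$, and \eqref{eq:goal} follows.
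\end{proof}

\begin{remark}\label{rem:large}
It was pointed out in \cite{GRT} that the condition carries no information for $p\ge2$. In fact it then holds with constant one in any domain. Suppose that $P_p(A,\Omega)<\infty$, and let $\nu$ be the zero extension of $D\chi_A|_\Omega$. As $p\ge2$, the function $1/\delta$ is $|\nu|$-integrable on every ball. Hence the measures
\[
\partial_j(\eta_\varepsilon\nu_i)-\partial_i(\eta_\varepsilon\nu_j)=\nu_i\partial_j\eta_\varepsilon-\nu_j\partial_i\eta_\varepsilon
\]
tend to zero locally, and $\nu$ is curl free in $\R^n$. Therefore $\nu=Df$ for some $f\in BV_{\rm loc}(\R^n)$ with $f=\chi_A$ in $\Omega$. Now \eqref{eq:coarea} gives $P_p(\widetilde A,\R^n)\le P_p(A,\Omega)$.
\end{remark}

\section{The sharp exponents in the curve condition}\label{sec:curve}

In this section we prove Theorem \ref{thm:curve}. We write $(a,b)^\perp=(-b,a)$ and $\nabla^\perp u=(\nabla u)^\perp$. Both implications pass through integrable vector fields $X$ which vanish in $\Omega$ and satisfy
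\begin{equation}\label{eq:flow}
\int_{\R^2}X\cdot\nabla\phi=\phi(z_2)-\phi(z_1)\qquad\text{for all }\phi\in C_c^\infty(\R^2).
\end{equation}
In the first implication the field comes from a circle-valued map with two singularities, in the spirit of the minimal connections of \cite{BCL}. A link between \eqref{eq:curve} and planar duality was described earlier, in terms of capacities, by Zhang \cite{Zhang}.

\begin{proof}[Proof of Theorem \ref{thm:curve}(1)]
Let $z_1\ne z_2$, and let $\vartheta(z)$ be the multivalued argument of $(z-z_2)/(z-z_1)$. Its gradient is single valued, and the field $\frac1{2\pi}\nabla^\perp\vartheta$ satisfies \eqref{eq:flow}. Since $1<p<2$,
\[
\int_{\R^2}|\nabla\vartheta|^p=\int_{\R^2}\left(\frac{|z_1-z_2|}{|z-z_1||z-z_2|}\right)^pdz=C|z_1-z_2|^{2-p}.
\]
Every closed curve in $\Omega$ has the same winding number around $z_1$ and $z_2$. Hence $\vartheta$ has a smooth branch $u$ in $\Omega$. Let $v=Eu$. Then
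\[
\int_{\R^2}|\nabla\vartheta-\nabla v|^p\le C\|E\|^p|z_1-z_2|^{2-p}.
\]
For a $2\pi$-periodic Lipschitz function $F$, the composition $F(\vartheta-v)$ is single valued and bounded. It belongs to $L^{1,p}(\R^2)$, because the two points $z_1,z_2$ are removable.

Take $F=\dist(\cdot,\{0,-v_\infty\}+2\pi\Z)$ and $\varphi=F(\vartheta-v)$. Then $\varphi=0$ in $\Omega$. For large $|z|$ we have $\varphi(z)\le|v(z)-v_\infty|+O(1/|z|)$, so $\varphi\in L^{p^*}(\R^2)$. Thus $Z=\{\varphi\ge1\}$ has finite measure. Lemma \ref{lem:hardy}, in which now $\kappa=0$, gives
\[
\int_Z\delta^{-p}\le C\|E\|^p|z_1-z_2|^{2-p}.
\]

We have $F\ge1$ on some interval of length one. So there is a smooth $2\pi$-periodic function $\zeta\colon\R\to[0,2]$, supported in $\{F\ge1\}$, with $\int_0^{2\pi}\zeta=1$. Write $\zeta=\frac1{2\pi}+G'$ with $G$ periodic, and define
\[
X=\zeta(\vartheta-v)(\nabla\vartheta-\nabla v)^\perp=\frac1{2\pi}\nabla^\perp\vartheta+\nabla^\perp\left(G(\vartheta-v)-\frac v{2\pi}\right).
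\]
The second expression shows that $X$ satisfies \eqref{eq:flow}. The first shows that $X$ vanishes outside $Z$. In particular $X=0$ in $\Omega$ and $X\in L^1(\R^2)$, so \eqref{eq:flow} extends to all bounded Lipschitz functions $\phi$. By H\"older's inequality,
\[
M:=\int_{\R^2}|X|\,\delta^{1-p}\le C\|E\|^p|z_1-z_2|^{2-p}.
\]

It remains to extract a curve. For $k\ge1$, consider the continuous weight $w_k=\min\{k,\dist(\cdot,\Omega)^{1-p}\}$ and the function
\[
\phi_k(z)=\min\left\{M+1,\ \inf_\gamma\int_\gamma w_k\,ds\right\},
\]
where the infimum is over all curves in $\R^2$ from $z_1$ to $z$. Then $\phi_k$ is Lipschitz and $|\nabla\phi_k|\le w_k$, so \eqref{eq:flow} gives $\phi_k(z_2)\le M$. Choose curves $\gamma_k$ from $z_1$ to $z_2$ with $\int_{\gamma_k}w_k\,ds\le M+1/k$. Their lengths are bounded, since
\[
w_k(\gamma_k(t))\ge\min\{1,(\delta(z_1)+t)^{1-p}\}
\]
and the right-hand side is not integrable on $(0,\infty)$. By the Arzel\`a--Ascoli theorem and lower semicontinuity, there is a curve $\gamma$ from $z_1$ to $z_2$ with $\int_\gamma w_k\,ds\le M$ for every $k$. Hence $\int_\gamma\dist(\cdot,\Omega)^{1-p}\,ds\le M$. The integrand is infinite on the open set $\Omega$, so $\gamma\subset\R^2\setminus\Omega$ and \eqref{eq:curve} follows.
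\end{proof}

For the converse we spread curves out into vector fields. This device is familiar from solutions of the divergence equation, see for instance \cite{ADM}.

\begin{proof}[Proof of Theorem \ref{thm:curve}(2)]
Let $L=K^{1/(2-p)}$. A curve starting on $\partial\Omega$ has $\delta(\gamma(t))\le t$. So \eqref{eq:curve} implies $\ell(\gamma)\le L|z_1-z_2|$, and in particular $L\ge1$. Fix $u\in L^{1,p}(\Omega)$. We will extend $\nabla^\perp u$ to a divergence free field in $\R^2$.

\medskip
\noindent\emph{Step 1: The divergence of the zero extension.}
With the notation of Section \ref{sec:whitney}, let $x_i^*\in\partial\Omega$ be a point closest to $x_i$. For an ordered pair $e=(i,j)$ of neighbours with $x_i^*\ne x_j^*$, put
\[
r_e=r_i\qquad\text{and}\qquad c_e=\int_\Omega\psi_j\,\nabla^\perp u\cdot\nabla\psi_i.
\]
Then $|x_i^*-x_j^*|\le50r_e$, and by H\"older's inequality
\begin{equation}\label{eq:ce}
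\sum_e|c_e|^pr_e^{2-p}\le C\int_\Omega|\nabla u|^p.
\end{equation}
For $\phi\in C_c^\infty(\R^2)$ let $\tilde\phi=\sum_i\phi(x_i^*)\psi_i$. Both $|\phi-\tilde\phi|/\delta$ and
\[
\nabla\tilde\phi=\sum_{i,j}(\phi(x_i^*)-\phi(x_j^*))\psi_j\nabla\psi_i
\]
are bounded in $\Omega$. The field $\nabla^\perp u$ is integrable and divergence free in $\Omega$. Testing it with $\eta_\varepsilon(\phi-\tilde\phi)$ and letting $\varepsilon\to0$, we get
\begin{equation}\label{eq:dipoles}
\int_\Omega\nabla^\perp u\cdot\nabla\phi=\sum_{e=(i,j)}c_e\left(\phi(x_i^*)-\phi(x_j^*)\right).
\end{equation}

\medskip
\noindent\emph{Step 2: A vector field for each pair.}
By the compactness argument of the previous proof, there is a curve $\gamma_e\subset\R^2\setminus\Omega$ from $x_j^*$ to $x_i^*$ which minimizes $\int_\gamma\delta^{1-p}\,ds$. Comparison with a line segment shows that for $y\notin\overline\Omega$ the length of $\gamma_e$ in $B(y,\delta(y)/2)$ is at most $C\delta(y)$. The curves $\gamma_{e,\xi}(t)=\gamma_e(t)+\delta(\gamma_e(t))\xi$, $|\xi|<\frac13$, have the same endpoints as $\gamma_e$. Define $X_e$ by
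\[
\int_{\R^2}X_e\cdot\Psi=\fint_{B(0,1/3)}\int_0^{\ell(\gamma_e)}\Psi(\gamma_{e,\xi}(t))\cdot\gamma_{e,\xi}'(t)\,dt\,d\xi
\]
for continuous vector fields $\Psi$. Then $X_e$ satisfies \eqref{eq:flow} with $z_1=x_j^*$ and $z_2=x_i^*$. Since $\delta(\gamma_e(t))>0$ for almost every $t$, the field $X_e$ is an integrable function, and
\[
|X_e(y)|\le C\int_{\{t:\ |y-\gamma_e(t)|<\delta(\gamma_e(t))/3\}}\delta(\gamma_e(t))^{-2}\,dt\le\frac C{\delta(y)}\chi_{O_e}(y),
\]
where $O_e=\{y\notin\overline\Omega:\dist(y,\gamma_e)<\delta(y)/2\}$.

\medskip
\noindent\emph{Step 3: The overlap of the fields.}
Let $\mathcal W$ be a Whitney decomposition of $\R^2\setminus\overline\Omega$ into dyadic squares with $\diam Q\le\dist(Q,\partial\Omega)\le4\diam Q$. Let $R_e$ be the smallest power of two with $R_e\ge100Lr_e$. Then
\[
\ell(\gamma_e)\le R_e/2\qquad\text{and}\qquad\int_{\gamma_e}\delta^{1-p}\,ds\le CR_e^{2-p},
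\]
and every square of $\mathcal W$ meeting $O_e$ has side length at most $R_e$. Let $\mathcal T_e$ consist of the dyadic squares of side length at most $R_e$ that contain a square of $\mathcal W$ meeting $O_e$. On the set of all dyadic squares we use the measure $\sigma(\{Q\})=\ell(Q)^{2-p}$.

Each $Q\in\mathcal T_e$ lies within distance $C\ell(Q)$ of both $\gamma_e$ and $\partial\Omega$. Hence $\mathcal T_e$ has at most $C$ squares of any given side length larger than $\ell(\gamma_e)$. If instead $\ell(Q)\le\ell(\gamma_e)$, then $CQ$ contains a subcurve of $\gamma_e$ of length $\ell(Q)$, and $\delta\le C\ell(Q)$ on this subcurve. Therefore
\begin{equation}\label{eq:treemass}
\sigma(\mathcal T_e)\le CR_e^{2-p}+\int_{\gamma_e}\sum_{\substack{Q:\ z\in CQ\\ \ell(Q)\ge\delta(z)/C}}\ell(Q)^{1-p}\,ds(z)\le CR_e^{2-p}.
\end{equation}
Let $\mathcal T_e^0$ be the set of squares in $\mathcal T_e$ of side length $R_e$. It has at most $C$ elements. If $Q\in\mathcal T^0_e$ and $e=(i,j)$, then $B_i\subset CQ$ and $r_i$ is comparable to $\ell(Q)/L$. So a given square belongs to $\mathcal T_e^0$ for at most $CL^2$ pairs $e$.

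For a sequence $b=(b_e)$ put $Tb=\sum_eb_e\chi_{\mathcal T_e}$ and $\|b\|_q^q=\sum_e|b_e|^qR_e^{2-p}$. By \eqref{eq:treemass}, $\|Tb\|_{L^1(\sigma)}\le C\|b\|_1$. If $R_{e'}\ge R_e$ and $\mathcal T_{e'}$ meets $\mathcal T_e$, then $\mathcal T_{e'}$ also meets $\mathcal T^0_e$, as one sees by passing to an ancestor. For finitely supported $b\ge0$ we thus obtain
\begin{align*}
\|Tb\|_{L^2(\sigma)}^2&\le2\sum_eb_e\sum_{e':\ R_{e'}\ge R_e}b_{e'}\,\sigma(\mathcal T_e\cap\mathcal T_{e'})\\
&\le C\sum_eb_eR_e^{2-p}\sum_{Q\in\mathcal T_e^0}Tb(Q)\le CL\|b\|_2\|Tb\|_{L^2(\sigma)},
\end{align*}
where the last step is the Cauchy--Schwarz inequality. Hence $\|Tb\|_{L^2(\sigma)}\le CL\|b\|_2$ for all $b$. By the Riesz--Thorin theorem, $\|Tb\|_{L^p(\sigma)}^p\le CL^{2p-2}\|b\|_p^p$. Taking $b_e=|c_e|$ and using Step 2 and \eqref{eq:ce}, we get
\[
\int_{\R^2}\Big(\sum_e|c_e||X_e|\Big)^p\le C\sum_{Q\in\mathcal W}\ell(Q)^{2-p}\,(Tb(Q))^p\le CL^{2p-2}L^{2-p}\int_\Omega|\nabla u|^p.
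\]

The field $\chi_\Omega\nabla^\perp u-\sum_ec_eX_e$ therefore has $L^p$-norm at most $CL\|\nabla u\|_{L^p(\Omega)}$. By \eqref{eq:dipoles} it is divergence free in $\R^2$, so it equals $\nabla^\perp v$ for some $v\in L^{1,p}(\R^2)$. Since $\nabla v=\nabla u$ in the connected set $\Omega$, exactly one such $v$ agrees with $u$ in $\Omega$. The map $Eu=v$ is the required linear operator.
\end{proof}

\begin{proof}[Proof of the sharpness in Theorem \ref{thm:curve}]
The exponent $p$ is treated at the end of Section \ref{sec:dumbbell}. For the exponent $1/(2-p)$, fix $1<s<2$ and allow the constants to depend on $s$. The von Koch construction gives a map $f\colon\R\to\R^2$ with $|f(a)-f(b)|$ comparable to $|a-b|^{1/s}$, see \cite{Assouad}. Every quasisymmetric embedding of $\R$ into $\R^2$ extends to a quasiconformal, and hence quasisymmetric, homeomorphism of the plane \cite{Tukia}. We denote such an extension again by $f$.

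For an integer $m\ge12$ let
\[
\Pi=(0,1)\times(0,1/m),\qquad\Omega=f(\Pi),\qquad r=m^{-1/s}.
\]
By quasisymmetry, points $a,b\in\overline\Pi$ satisfy $|f(a)-f(b)|\ge c_0r$ if $|a-b|\ge1/m$, and $|f(a)-f(b)|\le Cr$ if $|a-b|\le2/m$. Here $c_0=c_0(s)>0$.

Each side of $\Pi$ lies on the boundary of an open half-plane disjoint from $\Pi$. The image of this half-plane is a quasidisk, and so a uniform domain, with constant depending only on $s$ \cite{MS}. Hence the images $z_1,z_2$ of two points on the same side are joined outside $\Omega$ by a curve with
\[
\ell(\gamma)\le C|z_1-z_2|\qquad\text{and}\qquad\delta(\gamma(t))\ge c\min\{t,\ell(\gamma)-t\}.
\]
This gives \eqref{eq:curve} with constant $C$. For adjacent sides we pass through the common corner and get the same bound by quasisymmetry. For opposite sides we pass through two corners; the integral is then at most $C$, while $|z_1-z_2|\ge c_0r$. So the assumption of (2) holds with $K=Cr^{p-2}$.

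Now consider in $\Omega$ the function
\[
u=\frac1m\sum_{i=0}^{m-1}\min\left\{1,\ \frac{\dist\big(\cdot,f([0,\frac im]\times[0,\frac1m])\big)}{c_0r}\right\}.
\]
The $i$th term is zero before the set $f((\frac im,\frac{i+1}m)\times(0,\frac1m))$ and one after it, and this set has diameter at most $Cr$. Hence $\int_\Omega|\nabla u|^p\le Cm^{1-p}r^{2-p}$. Moreover, $u\le\frac13$ on the image of the first quarter of $\Pi$ and $u\ge\frac23$ on the image of the last quarter. For any extension operator $E$ we thus have $|Eu-(Eu)_\infty|\ge\frac16$ on a connected open set of diameter at least $c$. This set meets every circle of radius less than $c/2$ around any of its points. The Sobolev inequality on these circles and \eqref{eq:hardy} give $\int_{\R^2}|\nabla Eu|^p\ge c$. Therefore
\[
\|E\|\ge c\,r^{-\frac{2-p+s(p-1)}p}\ge c\,K^{\frac{2-p+s(p-1)}{p(2-p)}}.
\]
Here $K\to\infty$ as $m\to\infty$, and the last exponent tends to $1/(2-p)$ as $s\to2$.
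\end{proof}

\section{Extension domains that attain the bound}\label{sec:example}

In this section we prove Theorem \ref{thm:example}. We begin with two plates joined by a narrow neck, which is enough in the plane. For $n\ge3$ we then add a thin tree between the plates.

\subsection{Two plates and a neck}\label{sec:dumbbell}

Write $x=(x',x_n)\in\R^{n-1}\times\R$. For $0<\rho<1/100$ let
\begin{gather*}
G^-=(-4,4)^{n-1}\times(-1,0),\qquad G^+=(-4,4)^{n-1}\times(1,2),\\
V=\{x:|x'|<x_n+\rho,\ x_n<3/2\},
\end{gather*}
and define
\[
\Omega_0=G^-\cup V\cup G^+\qquad\text{and}\qquad A=\Omega_0\cap\{x_n>0\}.
\]
The cube $Q_0=[2,3]^{n-1}\times[0,1]$ lies between the plates and is disjoint from $\Omega_0$.

\begin{lemma}\label{lem:neck}
There is a linear map $E_0$ which extends each $u\in L^{1,p}(\Omega_0)$ with $u_{G^-}=0$ to $\R^n$ so that
\[
\|E_0u\|_{W^{1,p}(\R^n)}\le C\rho^{1-n/p}\|\nabla u\|_{L^p(\Omega_0)}.
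\]
\end{lemma}

\begin{proof}
The domains $U^-=G^-$ and $U^+=V\cup G^+$ are starlike at scale one. The ball $B=B((0,-\rho/2),\rho/4)$ lies in $V\cap G^-$, so $U^0=\Omega_0\cap B(0,16\rho)$ is starlike at scale $\rho$. The Sobolev--Poincar\'e inequality in $U^\pm$ gives
\[
|u_B-u_{U^\pm}|\le C\rho^{1-n/p}\|\nabla u\|_{L^p(\Omega_0)}.
\]
Since $u_{U^-}=0$, the extensions $v^\pm=E_{U^\pm}u$ satisfy $\|v^\pm\|_{W^{1,p}(\R^n)}\le C\rho^{1-n/p}\|\nabla u\|_{L^p(\Omega_0)}$.

Let $\psi(x)=\min\{1,4\sqrt n\,(x_n)_+/|x|\}$. Then $\psi=0$ on $U^-$, $\psi=1$ on $U^+\setminus B(0,8\rho)$, and $|\nabla\psi(x)|\le C/|x|$. Let $\phi$ be a cutoff function supported in $B(0,16\rho)$, with $\phi=1$ on $B(0,8\rho)$ and $|\nabla\phi|\le C/\rho$. Then
\[
E_0u=\phi\,E_{U^0}u+(1-\phi)\left(\psi v^++(1-\psi)v^-\right)
\]
is an extension of $u$. In $U^0$ we have $|u|\le|v^+|+|v^-|$ and $1/\rho\le16/|x|$. So \eqref{eq:star} gives
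\[
\|E_0u\|^p_{W^{1,p}(\R^n)}\le C\sum_\pm\left(\|v^\pm\|^p_{W^{1,p}(\R^n)}+\int_{\R^n}\frac{|v^\pm|^p}{|x|^p}\,dx\right),
\]
and the claim follows from \eqref{eq:hardy}.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $\Omega=\Omega_0\cup T$ be a domain, where $T$ is open and $\overline T\subset(2,3)^{n-1}\times(-1,1)$. Then $0<P_p(A,\Omega)\le C\rho^{n-p}$. If $F\subset(2,3)^{n-1}$ is a Borel set and $\delta\le t$ on $F\times[0,1]$, then every extension of $A$ satisfies
\[
P_p(\widetilde A,\R^n)\ge t^{1-p}\Ha^{n-1}(F).
\]
\end{lemma}

\begin{proof}
The set $\Omega\cap\partial^MA$ is the disk $\{|x'|<\rho,\ x_n=0\}$, on which $\delta(x)\ge(\rho-|x'|)/\sqrt2$. Since $p<2$, this gives the first claim. For the second we may assume that $P_p(\widetilde A,\R^n)<\infty$, so that $\widetilde A$ has locally finite perimeter. On every vertical line over $F$, the function $\chi_{\widetilde A}$ is zero for $-1<x_n<0$ and one for $1<x_n<2$. The slicing theorem for $BV$ functions \cite[Section 3.11]{AFP} gives $|D\chi_{\widetilde A}|(F\times[0,1])\ge\Ha^{n-1}(F)$, which proves the claim.
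\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example} for $n=2$]
Take $\Omega=\Omega_0$, which is a Jordan domain. By Lemma \ref{lem:neck}, the operator $Eu=u_{G^-}+E_0(u-u_{G^-})$ satisfies $\|E\|^p\le C\rho^{p-2}$. Lemma \ref{lem:lower}, with $T=\emptyset$, $F=(2,3)$ and $t=1$, gives
\[
P_p(\widetilde A,\R^2)\ge1\ge c\rho^{p-2}P_p(A,\Omega).
\]
It remains to choose $\rho$ so that $C\rho^{p-2}=\Lambda^p$.
\end{proof}

This domain also shows that the exponent in Theorem \ref{thm:curve}(1) is sharp. It contains the segment $\{0\}\times(-1,2)$, so a curve $\gamma\subset\R^2\setminus\Omega$ from $(-\rho,0)$ to $(\rho,0)$ has length at least one. Hence $\int_\gamma\delta^{1-p}\,ds\ge\int_0^1t^{1-p}\,dt\ge1$, and \eqref{eq:curve} forces $K\ge(2\rho)^{p-2}\ge c\|E\|^p$.

\subsection{A tree between the plates}

Let $n\ge3$, so that $\kappa=n-1-p>0$. For a large integer $N$ put
\[
h=2^{-N},\qquad\theta=h^{p/\kappa},\qquad\rho=\theta^{p/(n-p)},\qquad\beta=\frac p{n-2}.
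\]
For $0\le k\le N$, the branches of generation $k$ will have length comparable to $\ell_k$ and radius $r_k$, where from now on
\[
\ell_k=2^{-k},\qquad r_k=\theta_k\ell_k,\qquad\theta_k=2^{\beta(N-k)}\theta.
\]
Then $2<r_k/r_{k+1}<8$, and direct computation gives
\begin{equation}\label{eq:thetas}
\theta_k^{n-2}=\theta^{p-1}\ell_k^p,\qquad\theta_k^{n-1}=2^{\beta(N-k)}\theta^p\ell_k^p,\qquad\theta_k^\kappa=2^{-\beta(p-1)(N-k)}\ell_k^p.
\end{equation}
By the first identity, $\max_k\theta_k\to0$ as $N\to\infty$. We assume that $\rho$ and all $\theta_k$ are smaller than $10^{-3}$.

The skeleton of our tree is the $n$-dimensional H-tree. Let
\[
H=\bigcup_{i=1}^n\{\tfrac14,\tfrac34\}^{i-1}\times[\tfrac14,\tfrac34]\times\{\tfrac12\}^{n-i}.
\]
This is a connected union of $2^n-1$ segments. It contains the centres of $[0,1]^n$ and of all its dyadic children. We say that a closed dyadic cube $Q\subset Q_0$ has generation $k$ if $\ell(Q)=\ell_k$, and we consider only $k\le N$. Let $H_Q$ be the image of $H$ under the homothety taking $[0,1]^n$ to $Q$. To $H_{Q_0}$ we add one more segment, the \emph{trunk} $\{(\frac52,\dots,\frac52)\}\times[-\frac12,\frac12]$. Each $H_Q$ is a union of edges of the dyadic grid of mesh $\ell(Q)/4$. Apart from the trunk, $H_Q\subset\frac12Q$.

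We discard the small branches that come too close to thicker ones. Call a cube $R$ of generation $j$ \emph{blocked} if $\dist(H_R,H_Q)\le10r_k$ for some cube $Q$ of generation $k\le j-2$. In this case $H_Q$ does not meet the interior of $R$, so $\ell(R)/4\le10r_k$ and
\begin{equation}\label{eq:blocked}
R\subset B(H_Q,C_1r_k),\qquad C_1=50\sqrt n.
\end{equation}
Let $\mathcal A_k$ consist of the cubes of generation $k$ that are not contained in any blocked cube. Define
\[
T=\bigcup_{k=0}^N\bigcup_{Q\in\mathcal A_k}B(H_Q,r_k)\qquad\text{and}\qquad\Omega=\Omega_0\cup T.
\]
The parent of a cube in $\mathcal A_{k+1}$ is in $\mathcal A_k$, so $\Omega$ is a domain of the form considered in Lemma \ref{lem:lower}. By construction,
\begin{equation}\label{eq:sep}
\dist(H_Q,H_R)>10r_k\qquad\text{whenever }Q\in\mathcal A_k,\ R\in\mathcal A_j\text{ and }j\ge k+2.
\end{equation}

\begin{lemma}\label{lem:tree}
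The domain $\Omega$ has a linear $L^{1,p}$-extension operator with $\|E\|\le C/\theta$.
\end{lemma}

We first finish the proof of the theorem and then prove the lemma.

\begin{proof}[Proof of Theorem \ref{thm:example} for $n\ge3$]
Let $F$ be the set of $x'\in(2,3)^{n-1}$ whose vertical line avoids $B(H_Q,C_1r_k)$ for every $k\le N$ and every cube $Q$ of generation $k$. The projection of one such set has measure at most $C\ell_kr_k^{n-2}$. By \eqref{eq:thetas},
\[
1-\Ha^{n-1}(F)\le C\sum_{k=0}^N\ell_k^{-n}\ell_kr_k^{n-2}=C\theta^{p-1}\sum_{k=0}^N\ell_k^{p-1}\le\frac12
\]
for large $N$. A point of $F\times[0,1]$ lies outside $\Omega$, and by \eqref{eq:blocked} it belongs to a cube of $\mathcal A_N$. The centre of that cube is in $\Omega$. Hence $\delta\le\sqrt n\,h$ on $F\times[0,1]$. By Lemma \ref{lem:lower} and \eqref{eq:alpha}, every extension of $A$ satisfies
\[
\frac{P_p(\widetilde A,\R^n)}{P_p(A,\Omega)}\ge c\,\frac{h^{1-p}}{\rho^{n-p}}=c\,\theta^{-\kappa\frac{p-1}p-p}=c\,\theta^{-\alpha}.
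\]
Given a large $\Lambda$, take the largest $N$ for which the bound $C/\theta$ in Lemma \ref{lem:tree} is at most $\Lambda$. Then $1/\theta\ge c\Lambda$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tree}]
It suffices to construct a linear extension of the functions $u\in L^{1,p}(\Omega)$ with $u_{G^-}=0$. In the estimates we assume that $\|\nabla u\|_{L^p(\Omega)}=1$.

\medskip
\noindent\emph{Step 1: The local geometry.}
Let $Q\in\mathcal A_k$ and $x\in H_Q$. We claim that there is a domain $U_x$, starlike at scale $r_k$, with
\[
\Omega\cap B(x,4r_k)\subset U_x\subset\Omega\cap B(x,20r_k).
\]
The set $\Omega$ is a union of convex pieces, namely $G^\pm$, $V$ and the tubes around the individual segments. Let $U_x$ be the intersection of $B(x,20r_k)$ with the union of the pieces that meet $B(x,4r_k)$. It is enough to find a point $y$ with $|x-y|\le12r_k$ such that all these pieces contain $B(y,r_k/8)$.

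By \eqref{eq:sep}, the tubes in question have generation $k-1$, $k$ or $k+1$. Their axes are unions of edges of the grid of mesh $\ell_k/8$, and they pass within $12r_k$ of $x$. Since $24r_k<\ell_k/8$, the edges of this grid that pass within $12r_k$ of $x$ meet pairwise. One of them contains $x$. If it is the only one, we take $y=x$. Otherwise they all share a vertex $y$, and $|x-y|\le12r_k$. This proves the claim when $B(x,4r_k)$ does not meet $\Omega_0$.

If $B(x,4r_k)$ meets $\Omega_0$, then $k=0$ and $x$ is a point of the trunk with $x_n<4r_0$. The only pieces in question are then $G^-$ and the tube around the trunk, and we take $y=(x',\min\{x_n,-r_0\})$.

\medskip
\noindent\emph{Step 2: The size of $u$ on the tree.}
For $Q\in\mathcal A_k$ let $\mathcal N_Q$ be a maximal $r_k$-separated subset of $H_Q$ containing the centre of $Q$. It has at most $C/\theta_k$ points. Let $\mathcal N$ be the disjoint union of the sets $\mathcal N_Q$. For $x\in\mathcal N_Q$ write
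\[
r_x=r_k,\qquad u_x=u_{B(x,r_x)},\qquad e_x=\int_{U_x}|\nabla u|^p,
\]
and put $e_Q=\sum_{x\in\mathcal N_Q}e_x$. Within one generation the sets $U_x$ have bounded overlap, so
\begin{equation}\label{eq:energy}
\sum_{Q\in\mathcal A_k}e_Q\le C\qquad\text{for every }k.
\end{equation}
By the third identity in \eqref{eq:thetas},
\[
\sum_{x\in\mathcal N_Q}r_x^{n-p}\le C\theta_k^\kappa\ell_k^{n-p}=C2^{-\beta(p-1)(N-k)}|Q|.
\]
Summing a geometric series, we find that every measurable $\Psi\ge0$ satisfies
\begin{equation}\label{eq:packing}
\sum_{k=0}^N\sum_{Q\in\mathcal A_k}\sum_{x\in\mathcal N_Q}r_x^{n-p}\inf_Q\Psi^p\le C\int_{Q_0}\Psi^p.
\end{equation}

Let $x\in\mathcal N_Q$ with $Q\in\mathcal A_k$, and let $B\subset\Omega\cap B(x,4r_k)$ be a ball of radius at least $r_k/8$. The Poincar\'e inequality in $U_x$ gives $|u_B-u_x|^p\le Cr_k^{p-n}e_x$. As $H_Q$ is connected, any two points of $\mathcal N_Q$ are linked by a chain of distinct points of $\mathcal N_Q$ with steps at most $2r_k$. Also, the centre of each child of $Q$ is within $r_k$ of $\mathcal N_Q$. By H\"older's inequality along such a chain, $|u_x-u_y|\le\omega_Q$ whenever $y\in\mathcal N_Q$, or $y\in\mathcal N_{Q'}$ is the centre of a child $Q'\in\mathcal A_{k+1}$ of $Q$. Here, by the second identity in \eqref{eq:thetas},
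\[
\omega_Q^p=C\theta_k^{1-p}r_k^{p-n}e_Q=C\theta^{-p}2^{-\beta(N-k)}\frac{e_Q}{|Q|}.
\]
There is a point $x_0\in\mathcal N_{Q_0}$ with $B(x_0,r_0)\subset G^-$. The Sobolev--Poincar\'e inequality in $G^-$ gives
\[
|u_{x_0}|^p\le Cr_0^{p-n}\le C\theta_0^{1-n}\le C\theta^{-p}.
\]
Set
\[
\Psi=|u_{x_0}|\chi_{Q_0}+\sum_{k=0}^N\sum_{Q\in\mathcal A_k}\omega_Q\chi_Q.
\]
Following the ancestors of $Q$, we see that $|u_x|\le\inf_Q\Psi$ for $x\in\mathcal N_Q$. By Minkowski's inequality and \eqref{eq:energy},
\[
\|\Psi\|_{L^p(Q_0)}\le\frac C\theta\Big(1+\sum_{k=0}^N2^{-\beta(N-k)/p}\Big)\le\frac C\theta.
\]
Now the Poincar\'e inequality in $U_x$, \eqref{eq:energy} and \eqref{eq:packing} yield
\begin{equation}\label{eq:usize}
\begin{split}
\sum_{x\in\mathcal N}\int_{U_x}\left(|\nabla u|^p+r_x^{-p}|u|^p\right)&\le C\sum_{x\in\mathcal N}\left(e_x+r_x^{n-p}|u_x|^p\right)\\
&\le C(N+1)+C\theta^{-p}\le C\theta^{-p}.
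\end{split}
\end{equation}

\medskip
\noindent\emph{Step 3: The extension from $\Omega_0$.}
Let $w=E_0(u|_{\Omega_0})$. Since $\rho^{1-n/p}=1/\theta$, Lemma \ref{lem:neck} gives $\|w\|_{W^{1,p}(\R^n)}\le C/\theta$. Define
\[
v(y)=\fint_{B(0,1/2)}w\big(y+\dist(y,\Omega_0)\xi\big)\,d\xi.
\]
Each map $y\mapsto y+\dist(y,\Omega_0)\xi$ is a $2$-bi-Lipschitz homeomorphism of $\R^n$ that fixes $\Omega_0$ pointwise. Hence $v=u$ in $\Omega_0$ and $\|v\|_{W^{1,p}(\R^n)}\le C/\theta$. We claim that
\begin{equation}\label{eq:vsize}
\sum_{x\in\mathcal N}r_x^{-p}\int_{B(x,4r_x)}|v|^p\le C\theta^{-p}.
\end{equation}
If $x\in\mathcal N_Q\cap\frac12Q$ and $y\in B(x,4r_x)$, then $y\in Q$ and $\dist(y,\Omega_0)\ge\ell(Q)/8$. Thus $|v(y)|\le C\inf_Q\mathcal Mw$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. By \eqref{eq:packing} and the maximal theorem, these points $x$ contribute at most $C\theta^{-p}$.

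The remaining points are points of $\mathcal N_{Q_0}$ on the trunk. They contribute at most $C\int_{\R^n}|v|^p\dist(\cdot,\Gamma)^{-p}$, where $\Gamma$ is the line containing the trunk. Since $p<n-1$, we can apply \eqref{eq:hardy} in almost every horizontal hyperplane. This bounds the last integral by $C\int_{\R^n}|\nabla v|^p$ and proves \eqref{eq:vsize}.

\medskip
\noindent\emph{Step 4: Gluing.}
By \eqref{eq:sep}, the balls $B(x,4r_x)$, $x\in\mathcal N$, have bounded overlap, and any two that intersect have comparable radii. Take cutoff functions $\zeta_x$ supported in these balls, with $\zeta_x=1$ on $B(x,2r_x)$ and $|\nabla\zeta_x|\le C/r_x$. Put $\phi_x=\zeta_x/\max\{1,\sum_y\zeta_y\}$. Then $|\nabla\phi_x|\le C/r_x$ and $\sum_x\phi_x=1$ on $T$. Define
\[
Eu=v+\sum_{x\in\mathcal N}\phi_x\left(E_{U_x}u-v\right).
\]
This expression is linear in $u$. Since $E_{U_x}u=u$ on $\Omega\cap B(x,4r_x)$, we have $Eu=u$ both on $T$ and on $\Omega_0$. Finally, \eqref{eq:star}, \eqref{eq:usize} and \eqref{eq:vsize} give $\int_{\R^n}|\nabla Eu|^p\le C\theta^{-p}$.
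\end{proof}

\end{document}
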